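\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[left=1.3in,top=1in,right=1.3in,bottom=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Rigid, not infinitesimally rigid surfaces from grids]{Rigid, not infinitesimally rigid surfaces with $K$ ample from grids on the quadric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, free of computer calculations, of the theorem of B\"ohning, Graf von Bothmer and Pignatelli that a double point occurs as the Kuranishi space of a surface with ample canonical bundle. The surfaces are $(\Z/7)^2$-covers of a blown-up quadric, and they can be chosen to have the numerical invariants stated in that theorem.
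\end{abstract}

\maketitle

\section{Introduction}

The small deformations of a compact complex manifold $X$ are parametrised by its Kuranishi space, an analytic germ with Zariski tangent space $H^1(X,T_X)$. One calls $X$ \emph{rigid} if this germ is supported in a point, and \emph{infinitesimally rigid} if it is a reduced point.

Morrow and Kodaira \cite[p.~45]{MoKo71} asked for a manifold with the first property but not the second. Bauer and Pignatelli \cite{BaPi21} found surfaces of this kind, whose non-reduced structure is caused by $(-2)$-curves. The first example with ample canonical bundle is due to B\"ohning, Graf von Bothmer and Pignatelli \cite{BBP}. The purpose of this article is to give a simpler proof of their result.

\begin{theorem}\label{tMain}
There is a smooth projective complex surface $X$ with $K_X$ ample, with Kuranishi space $\Spec\C[x]/(x^2)$, and with
\[
K_X^2=1{,}260{,}966,\qquad \chi(\OO_X)=151{,}802,\qquad q(X)=0 .
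\]
The same statement holds with $\chi(\OO_X)=151{,}851$.
\end{theorem}

We treat two values of $\chi$ because the arXiv version of \cite{BBP} gives the first in its Theorem 1.1 and the second in its Theorem 6.5. The two surfaces are members of one infinite family, and we make no claim about the particular surface constructed in \cite{BBP}.

The general plan is that of \cite{BBP}, which builds on Vakil \cite{Vak06}: one finds an arrangement of curves whose deformation space is a double point, and then an abelian cover with the same deformations. In \cite{BBP} the arrangement consists of $34$ lines in $\P^2$, and the cover, with group $(\Z/7)^4$, is found by a random search. The comparison of the deformations rests on three conditions, among them a bound for the Castelnuovo--Mumford regularity of an ideal of fat points, which are verified by computer for each of the $2400$ nontrivial characters.

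We work on $\P^1\times\P^1$ instead, and require that every singular point of the arrangement lie on a vertical and on a horizontal line of the arrangement. The branch divisor then contains whole fibres of both rulings. This allows us to compare each nontrivial eigensheaf of the tangent bundle with a sum of two line bundles to which Kawamata--Viehweg vanishing applies. The argument (Theorem \ref{tVanishing}) treats all characters at once and needs no information about linear systems through the singular points. The cover is given by eight vectors in $(\Z/7)^2$, and the double point comes from the equations $x+y=-2$, $xy=1$.

Several ingredients are taken from earlier work. Abelian covers branched over arrangements go back to Hirzebruch \cite{Hir83}. Their structure and deformations were described by Pardini \cite{Par91}, Fantechi--Pardini \cite{FaPa97} and Manetti \cite{Man01}. Rigidity proofs by vanishing theorems for logarithmic eigensheaves appear in \cite{BaCa18,StUr19}, and Bauer and Catanese point to the fibrations of such covers as a tool for rigidity in the introduction of \cite{BaCa19}. The idea of obtaining a double point from a polygon whose closing condition has a double root is that of the triangle schemes of \cite{BBP}; our polygon is a square. Encoding arithmetic by incidences is the classical method of von Staudt.

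\medskip

Section \ref{sCovers} collects the standard facts on abelian covers. In Section \ref{sGrid} we introduce grid arrangements and prove the vanishing theorem. The arrangement is constructed in Section \ref{sArr} and the surface in Section \ref{sSurface}. Section \ref{sAmple} deals with ampleness and the invariants.

\section{Abelian covers and their deformations}\label{sCovers}

Throughout, $G=(\Z/7)^2$, and a \emph{character} is a linear form $\chi\colon G\to\Z/7$. Numerical equivalence of $\Q$-divisors is written $\equiv$.

Let $S$ be a smooth projective surface and $B$ a connected, reducible simple normal crossing divisor on $S$, with set of components $\fD$. Let $\varphi_1,\varphi_2$ be rational functions whose divisors are supported on $B$. The \emph{label} of $D\in\fD$ is
\[
\lambda(D)=(\ord_D\varphi_1,\ord_D\varphi_2)\in G .
\]
Assume that any two components which meet have linearly independent labels. Let $\pi\colon X\to S$ be the normalisation of $S$ in the field $\C(S)(\varphi_1^{1/7},\varphi_2^{1/7})$. This is a Galois cover of degree $49$, unramified outside $B$. In local analytic coordinates it is $(u_1,u_2)\mapsto(u_1^7,u_2)$ over a smooth point of $B$, and $(u_1,u_2)\mapsto(u_1^7,u_2^7)$ over a node. Hence $X$ is smooth and
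\begin{equation}\label{fK}
7K_X\equiv\pi^*(7K_S+6B).
\end{equation}

Given a character $\chi$, let $n_D\in\{0,\dots,6\}$ represent $\chi(\lambda(D))$, and let $B_\chi$ be the sum of the $D\in\fD$ with $n_D\neq6$. By \cite[Theorem 2.1 and Proposition 4.1]{Par91} the decompositions into eigensheaves are
\begin{equation}\label{fSplit}
\pi_*\OO_X=\bigoplus_\chi L_\chi^{-1},\qquad
\pi_*T_X=\bigoplus_\chi T_S(-\log B_\chi)\otimes L_\chi^{-1},
\end{equation}
where $L_0=\OO_S$ and $L_\chi\equiv\frac17\sum_D n_DD$. (The value $6$ is special because, for $z=u^7$, one has $\partial_u=7u^6\partial_z$, whereas $u^{n+1}\partial_u=7u^nz\partial_z$ for $0\le n\le5$.)

Let $\Def_X$ and $\Def_{(S,\fD)}$ be the functors, on local Artinian $\C$-algebras, of deformations of $X$ and of deformations of $S$ together with all the curves $D\in\fD$. The following criterion is well known, see \cite{FaPa97,Man01}.

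\begin{proposition}\label{pCriterion}
Suppose that $H^1(T_S(-\log B_\chi)\otimes L_\chi^{-1})=0$ for all $\chi\ne0$, and that $\Def_{(S,\fD)}$ is represented by a local Artinian algebra $\Lambda$. Then the Kuranishi space of $X$ is $\Spec\Lambda$.
\end{proposition}

\begin{proof}
Fix an affine open cover of $S$ and its preimage in $X$. Over an Artinian base $(R,\mathfrak m)$, both kinds of deformations are trivial on these open sets. They are therefore described by \v Cech cocycles with values in $\exp(T_S(-\log B)\otimes\mathfrak m)$ and $\exp(\pi_*T_X\otimes\mathfrak m)$, respectively. The invariant summand $T_S(-\log B)$ of $\pi_*T_X$ is a sheaf of Lie subalgebras, so we get a morphism $\Def_{(S,\fD)}\to\Def_X$.

By \eqref{fSplit} and the hypothesis, this morphism is bijective on the tangent spaces $H^1$ and injective on the obstruction spaces $H^2$. Such a morphism is smooth, by the standard smoothness criterion \cite{FaMa98}. Thus $\Lambda$ is a hull of $\Def_X$, that is, the completed local ring of the Kuranishi space. Being Artinian, it is the local ring itself.
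\end{proof}

\section{Abelian covers from grid arrangements}\label{sGrid}

Let $Y=\P^1\times\P^1$, with affine coordinates $x,y$. We consider three \emph{kinds} of curves: vertical lines $V_c=\{x=c\}$, horizontal lines $H_c=\{y=c\}$, and smooth curves of bidegree $(1,1)$, which we call \emph{slanted}.

\begin{definition}
Let $\fA$ be a set of $v\ge3$ vertical, $h\ge3$ horizontal and $s\ge1$ slanted curves, meeting pairwise transversally. A point $p$ is \emph{singular} if the number $\mu_p$ of curves of $\fA$ through it is at least $3$. We call $\fA$ a \emph{grid arrangement} if every singular point lies on a vertical and on a horizontal line of $\fA$, and every slanted curve of $\fA$ contains at least three singular points.
\end{definition}

Fix a grid arrangement $\fA$. Let $\sigma\colon S\to Y$ be the blow-up of its singular points. The exceptional curves $E_p$ and the strict transforms $\bar\Gamma$ of the curves $\Gamma\in\fA$ form the set $\fD$ of components of a simple normal crossing divisor $B$. Let $f_1,f_2\colon S\to\P^1$ be given by $x,y$, and let $F_i$ be the class of a fibre of $f_i$. Since every singular point lies on a line of $\fA$ from each ruling,
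\begin{equation}\label{fFibres}
\sum_{D\in\fD,\ D\cdot F_1=0}D\equiv vF_1,\qquad \sum_{D\in\fD,\ D\cdot F_2=0}D\equiv hF_2 .
\end{equation}

A \emph{lift} of $\fA$ to a local Artinian $\C$-algebra $R$ consists of relative Cartier divisors $\Gamma_R\subset Y_R=Y\times\Spec R$ lifting the curves $\Gamma\in\fA$ and sections $p_R$ lifting the singular points, such that $p_R\subset\Gamma_R$ whenever $p\in\Gamma$. Let $\Def_\fA(R)$ be the set of lifts, modulo the automorphisms of $Y_R$ over $R$ which are the identity on $Y$. As for plane arrangements \cite[Proposition 3.2]{Vak06}, we have

\begin{proposition}\label{pBlowDown}
The functors $\Def_\fA$ and $\Def_{(S,\fD)}$ are isomorphic.
\end{proposition}

\begin{proof}
Given a lift, blow up the sections $p_R$. The exceptional divisors and the strict transforms of the $\Gamma_R$ give a deformation of $(S,\fD)$.

Conversely, let $(S_R,(D_R))$ be a deformation. Line bundles on $S$ lift uniquely to $S_R$, because $H^1(\OO_S)=H^2(\OO_S)=0$. For $i,j\ge0$ all sections of $\sigma^*\OO(i,j)$ lift, because $H^1(\sigma^*\OO(i,j))=0$. Hence $\sigma$ lifts to a morphism $\sigma_R\colon S_R\to Y_R$, unique up to the automorphisms above, and $\sigma_R^*$ identifies the sections of $\OO(i,j)$ on $Y_R$ with those of its pull-back.

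The lift $E_{p,R}$ of $E_p$ has $H^0(\OO_{E_{p,R}})=R$, so it is mapped to a section $p_R$. By Nakayama's lemma the ideal of $p_R$ generates the ideal of $E_{p,R}$. So $S_R$ maps to the blow-up of $Y_R$ in the $p_R$. This is a morphism of flat $R$-schemes which is an isomorphism on the closed fibre, hence an isomorphism. Finally, $\bar\Gamma_R+\sum_{p\in\Gamma}E_{p,R}$ is the pull-back of a unique divisor $\Gamma_R$, which contains $p_R$ for $p\in\Gamma$. The two constructions are inverse to each other.
\end{proof}

\begin{definition}\label{dAdm}
Given a map $\lambda\colon\fA\to G$, put $\lambda(\bar\Gamma)=\lambda(\Gamma)$ and $\lambda(E_p)=\sum_{\Gamma\ni p}\lambda(\Gamma)$. We call $\lambda$ \emph{admissible} if the following conditions hold.
\begin{enumerate}
\item[(a)] For each of the three kinds, the labels of the curves of that kind add up to $0$.
\item[(b)] Two curves of $\fA$ of different kinds have linearly independent labels, and so do two components of $B$ which meet.
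\item[(c)] If a vertical line $V$, a horizontal line $H$ and a slanted curve $C$ of $\fA$ have a common point, and $\lambda(C)=\alpha\lambda(V)+\beta\lambda(H)$, then $\alpha+\beta\neq-1$.
\end{enumerate}
\end{definition}

Let $\lambda$ be admissible. Represent each $\lambda(\Gamma)$ by integers $(\lambda_1(\Gamma),\lambda_2(\Gamma))$ and set $\varphi_i=\prod g_\Gamma^{\lambda_i(\Gamma)}$, where $\Gamma$ runs over $\fA\setminus\{V_\infty,H_\infty\}$ and $g_\Gamma\in\C[x,y]$ is an equation of $\Gamma$. By (a), these functions have the orders prescribed by $\lambda$ modulo $7$ also along $V_\infty$ and $H_\infty$, and hence along every $E_p$. (We choose the coordinates so that $V_\infty,H_\infty\in\fA$.) By (b) we are in the situation of Section \ref{sCovers}, and obtain a smooth cover $\pi\colon X\to S$.

We use the Kawamata--Viehweg theorem \cite[Theorem 9.1.18]{Laz04} in its Serre dual form: if a line bundle $M$ on $S$ is numerically the sum of a nef and big $\Q$-divisor and a $\Q$-divisor with simple normal crossing support and coefficients in $[0,1)$, then $H^1(S,M^{-1})=0$.

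\begin{lemma}\label{lKV}
Let $\chi\neq0$ and $i\in\{1,2\}$. Let $M\equiv\delta F_i+\sum_{D\in\fD}c_DD$ be a line bundle, with rational $\delta>0$ and $0\le c_D<1$. If $c_D=n_D/7$ whenever $D\cdot F_i>0$, then $H^1(S,M^{-1})=0$.
\end{lemma}

\begin{proof}
Curves of two different kinds have positive degree on $F_i$. Their labels span $G$, so there is $D_0\in\fD$ with $D_0\cdot F_i>0$ and $c_{D_0}>0$. For small rational $\eta>0$ the divisor $\delta F_i+\eta D_0$ is nef with positive square, and the remaining part $\sum c_DD-\eta D_0$ still has coefficients in $[0,1)$.
\end{proof}

\begin{theorem}\label{tVanishing}
For a grid arrangement with admissible labels and every $\chi\neq0$,
\[
H^1(S,T_S(-\log B_\chi)\otimes L_\chi^{-1})=0 .
\]
\end{theorem}

\begin{proof}
Write $L=L_\chi$. Put $\epsilon_D=1$ if $D\subset B_\chi$ and $\epsilon_D=0$ otherwise, so that
\[
n'_D:=n_D+7\epsilon_D\in\{6,\dots,12\}.
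\]
In subscripts we write $\Gamma$ for $\bar\Gamma$. Let $B'$ be obtained from $B_\chi$ by omitting the slanted curves, and let $B_i$ be the part of $B_\chi$ contracted by $f_i$. If a vector field is tangent to $B_i$, then its image under $df_i$ vanishes along $B_i$. So $(df_1,df_2)$ gives the second of the inclusions
\[
T_S(-\log B_\chi)\ \subset\ T_S(-\log B')\ \subset\ W:=\OO_S(2F_1-B_1)\oplus\OO_S(2F_2-B_2).
\]
It suffices to show that, after twisting by $L^{-1}$, the two successive quotients have no sections and $W$ has no $H^1$.

\medskip
\textbf{Step 1: The first quotient.} It is the direct sum of the normal bundles $\OO_{\bar C}(\bar C)$ of the slanted components of $B_\chi$. At least three points of $C$ are blown up, so $\bar C^2<0$ and
\[
7(\bar C-L)\cdot\bar C=(7-n_C)\bar C^2-\sum_{D\neq\bar C}n_D\,D\cdot\bar C<0 .
\]

\textbf{Step 2: The second quotient.} The second inclusion is an equality away from the exceptional curves. Let $E=E_p$, and let $V,H$ be the vertical and the horizontal line through $p$. Centre the coordinates $x,y$ at $p$ and consider the chart $(x,z)$ of $S$ with $y=xz$; the other chart is symmetric. Here $E=\{x=0\}$ and $\bar H=\{z=0\}$. In the bases $x^{\epsilon_E}\partial_x,\ z^{\epsilon_H}\partial_z$ of $T_S(-\log B')$ and $x^{\epsilon_E}\partial_x,\ x^{\epsilon_E}z^{\epsilon_H}\partial_y$ of $W$, the inclusion has the matrix
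\[
\begin{pmatrix}1&0\\ z^{1-\epsilon_H}&x^{1-\epsilon_E}\end{pmatrix}.
\]
If $\epsilon_E=1$, it is invertible. So let $\epsilon_E=0$, that is, $n_E=6$. Then the cokernel near $E$ is a line bundle $Q$ on $E$. Along $E$ the kernel of the matrix is spanned by $z^{\epsilon_H}\partial_z$, and so is the kernel of the surjection $T_S(-\log B')|_E\to\OO_E(E)$. We obtain an exact sequence
\[
0\to\OO_E(E)\to W|_E\to Q\to0,
\]
whence $\deg Q=1-\epsilon_V-\epsilon_H$. Also $7L\cdot E=n_V+n_H+\sum_Cn_C-6$, where $C$ runs over the nonempty set of slanted curves through $p$. Therefore
\[
7\deg(Q\otimes L^{-1})=1-\Bigl((n'_V-6)+(n'_H-6)+\sum_Cn_C\Bigr).
\]
The terms in the large bracket are nonnegative integers. As the left side is divisible by $7$, it is negative unless one term is $1$ and all others are $0$.

If that term is $n'_V-6$ or $n'_H-6$, then $\chi$ vanishes on the labels of two curves of different kinds, contradicting (b). If it is some $n_C$, then $\chi$ takes the values $-1,-1,1$ on $\lambda(V),\lambda(H),\lambda(C)$, contradicting (c). Hence $Q\otimes L^{-1}$ has no sections.

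\medskip
\textbf{Step 3: The two line bundles.} The first summand of $W\otimes L^{-1}$ is $M^{-1}$ with $M=L+B_1-2F_1$. By \eqref{fFibres},
\[
M\equiv\Bigl(\frac{6v}7-2\Bigr)F_1+\sum_{D\cdot F_1=0}\frac{n'_D-6}{7}\,D+\sum_{D\cdot F_1>0}\frac{n_D}7\,D .
\]
Since $v\geq3$, Lemma \ref{lKV} gives $H^1(M^{-1})=0$. The second summand is treated in the same way.
\end{proof}

\section{A rigid, but not infinitesimally rigid grid arrangement}\label{sArr}

Choose integers $17\le a<b$ and a set of integers $I\subset[2-a,a]$ such that
\begin{itemize}
\item $I$ contains $1,2,3,5,-5$, and $\max I\ge b-a$;
\item the even elements of $I$ are among $\pm2,\pm4,\pm6,\pm8$;
\item $r:=|I|$ is divisible by $7$.
\end{itemize}
One may take $a=17$, $b=18$, $I=\{\pm1,2,\pm3,\pm5\}$. The freedom of choice serves only to adjust $K^2$ and $\chi$ at the very end.

\begin{definition}\label{dArr}
Put $t=-2$. From now on $\fA$ consists of the lines
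\begin{align*}
V_c,&\quad c\in\{0,\infty,-1,32\}\cup\{t^i:0\le i<a\},\\
H_c,&\quad c\in\{0,\infty,-1,32\}\cup\{t^j:0\le j<b\},
\end{align*}
the \emph{diagonals} $C_l\colon y=t^lx$ for $l\in I$, and the three slanted curves
\[
A_1\colon 4x+y=8,\qquad A_2\colon x+y=-2,\qquad A_3\colon xy=t^{10}=32^2 .
\]
The points $(t^i,t^j)$ with $0\le i<a$ and $0\le j<b$ are called \emph{grid points}.
\end{definition}

The diagonals will force the grid to remain a geometric progression, and $A_1$ will fix its ratio. The numbers $-1=-t^0$ and $32=-t^5$ are not powers of $t$, so the square with vertices $\{-1,32\}^2$ is not part of the grid. It is this square that moves to first order.

\begin{lemma}\label{lPoints}
$\fA$ is a grid arrangement. Its singular points, and the slanted curves through them, are the following.
\begin{enumerate}
\item The point $(0,0)$, on all diagonals, and the point $(\infty,\infty)$, on all diagonals and on $A_1,A_2$.
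\item The points $(0,-2),(-2,0)\in A_2$ and $(0,\infty),(\infty,0)\in A_3$.
\item The vertices $(-1,-1)\in A_2$, $(-1,32)\in C_5$, $(32,32)\in A_3$, $(32,-1)\in C_{-5}$.
\item The grid points on a diagonal or on $A_3$. Of these, $A_1$ contains $(1,t^2)\in C_2$, $(t,t^4)\in C_3$, $(t^2,t^3)\in C_1$, and $A_3$ contains $(t^i,t^{10-i})$ for $0\le i\le10$.
\end{enumerate}
\end{lemma}

\begin{proof}
The affine lines $C_l,A_1,A_2$ have different slopes. The hyperbola $A_3$ meets each diagonal in two points, and each of $A_1,A_2$ in two non-real points. So any two slanted curves meet in two distinct points of $Y$, hence transversally.

The singular points with a coordinate $0$ or $\infty$ are those in (1) and (2), since the points $(2,0),(0,8)$ of $A_1$ lie on only two curves. Let $p$ be any other singular point. It lies on at most one $A_k$. Indeed, a non-real point lies on at most one real line, and $(10/3,-16/3)\in A_1\cap A_2$ lies on no third curve. Thus $p$ lies on members of at least two of the three families $V_c,H_c,C_l$, and so both its coordinates belong to $\pm2^\Z$.

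The solutions of $u+w=1$ in $\pm2^\Z$ are $(\frac12,\frac12)$, $(2,-1)$, $(-1,2)$, because the smallest of $|u|,|w|,1$ must occur twice. If $p\in A_1$, this leaves the three points in (4). If $p\in A_2$, it leaves $(-1,-1)$, $(-4,2)$, $(2,-4)$, and the last two lie on no vertical or horizontal line of $\fA$.

If $p\in A_3$, then $p=\pm(t^i,t^{10-i})$. If $p$ is on a diagonal, then $10-2i\in I$, so $1\le i\le9$ and $i\ne5$. The sign must then be $+$, since otherwise $p$ is on no vertical or horizontal line of $\fA$. If $p$ is on no diagonal, it is on a vertical and a horizontal line, so it is a grid point or $(32,32)$.

Finally, if $p$ is on no $A_k$, it lies on a vertical line, a horizontal line and a diagonal. As $0\notin I$, it is a grid point, $(-1,32)$ or $(32,-1)$.

It remains to find a third singular point on each diagonal. Since $2-a\le l\le a$,
\begin{equation}\label{fThird}
C_l\text{ contains a grid point }(t^i,t^j)\text{ with }1\le j\le a,
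\end{equation}
namely $(1,t^l)$ for $l>0$ and $(t^{1-l},t)$ for $l<0$.
\end{proof}

\begin{proposition}\label{pDouble}
The functor $\Def_\fA$ is represented by $\C[\varepsilon]/(\varepsilon^2)$.
\end{proposition}

\begin{proof}
Consider a lift of $\fA$ to $(R,\mathfrak m)$. Each $p_R$ is the intersection of the lifts of the vertical and the horizontal line through $p$. Using an automorphism of $Y_R$, we make the lifts of $V_0,V_1,V_\infty,H_0,H_\infty$ constant. The only freedom left is to rescale $y$.

The lift of $C_l$ passes through $(0,0)$ and $(\infty,\infty)$, so it is $y=c_lx$ for a unit $c_l\in R$. Put $\tau=c_2/c_1$, a lift of $t$, and rescale $y$ so that $c_1=\tau$. Every element of $\Def_\fA(R)$ has exactly one representative normalised in this way.

\medskip
\textbf{Step 1: The grid does not move.} Let $x=x_i$ and $y=y_j$ be the lifts of $V_{t^i}$ and $H_{t^j}$. Then $x_0=1$, and
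\[
y_j=c_{j-i}\,x_i\qquad\text{whenever }j-i\in I .
\]
In particular $c_1x_{i+1}=y_{i+2}=c_2x_i$ for $0\le i\le a-2$. Hence $x_i=\tau^i$ for all $i$, and $y_j=c_1x_{j-1}=\tau^j$ for $1\le j\le a$. By \eqref{fThird}, $c_l=\tau^l$ for all $l\in I$. Using $l=-5$ for $j=0$ and $l=\max I$ for $j>a$, we get $y_j=\tau^j$ for all $j$.

The lift of $A_1$ passes through $(\infty,\infty)$, so it is an affine line. It contains $(1,\tau^2)$, $(\tau,\tau^4)$ and $(\tau^2,\tau^3)$. Therefore
\[
0=\det\begin{pmatrix}1&\tau^2&1\\ \tau&\tau^4&1\\ \tau^2&\tau^3&1\end{pmatrix}=-\tau^3(\tau-1)^2(\tau+2).
\]
As $\tau$ and $\tau-1$ are units, $\tau=-2$. So the lifts of the $V_{t^i}$, $H_{t^j}$, $C_l$ and of $A_1$ are constant. The lift of $A_2$ passes through $(\infty,\infty),(0,-2),(-2,0)$, and that of $A_3$ through $(0,\infty),(\infty,0),(1,t^{10})$, so these are constant too.

\medskip
\textbf{Step 2: The square.} Let $x',x'',y',y''\in R$ give the lifts of $V_{-1},V_{32},H_{-1},H_{32}$. By Lemma \ref{lPoints}, the only singular points on these four lines are the vertices of the square. So the normalised lifts of $\fA$ correspond exactly to the solutions of
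\[
x'+y'=-2,\qquad y''=-32x',\qquad x''=-32y',\qquad x''y''=32^2
\]
with $x'=-1+\varepsilon$, $\varepsilon\in\mathfrak m$. The first three equations determine $y'=-1-\varepsilon$, $x''$ and $y''$. The last one then reads $x'y'=1$, that is, $\varepsilon^2=0$.
\end{proof}

\section{A rigid, not infinitesimally rigid surface}\label{sSurface}

We label the slanted curves of $\fA$ by
\[
\lambda(C_l)=(2,1),\quad\lambda(A_1)=(1,1),\quad\lambda(A_2)=(4,3),\quad\lambda(A_3)=(2,3).
\]
Choose $k,k'\in\{0,\dots,6\}$ such that $7$ divides $a+4+3k$ and $b+4+2k'$. The $k$ lines $V_{t^i}$ with the largest $i$ get the label $(4,0)$, and all other vertical lines get $(1,0)$. The $k'$ lines $H_{t^j}$ with the largest $j$ get the label $(0,3)$, and all other horizontal lines get $(0,1)$.

\begin{lemma}\label{lAdm}
These labels are admissible.
\end{lemma}

\begin{proof}
Condition (a) of Definition \ref{dAdm} holds by the choice of $k,k'$ and because $7\mid r$.

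Call $\beta/\alpha\in\Z/7\cup\{\infty\}$ the \emph{slope} of a nonzero label $(\alpha,\beta)$. The labels of the vertical lines, the horizontal lines, the diagonals and $A_1,A_2,A_3$ have the six distinct slopes $\infty,0,4,1,6,5$. Two vertical lines, two horizontal lines or two diagonals are disjoint on $S$. So for (b) it remains to compare each $E_p$ with the curves through $p$.

A line labelled $(4,0)$ or $(0,3)$ has exponent at least $11$, so by Lemma \ref{lPoints} none of its singular points lies on $A_1$, $A_2$ or $A_3$. The following table therefore covers all cases.
\[
\begin{array}{|l|c|c|c|}
\hline
\text{slanted curves through }p&\text{their slopes}&\lambda(E_p)&\text{slope of }\lambda(E_p)\\
\hline
C_l&4&(3,2),\ (6,2),\ (3,4),\ (6,4)&3,\ 5,\ 6,\ 3\\
A_2&6&(5,4)&5\\
A_3&5&(3,4)&6\\
C_l,\ A_1&4,\ 1&(4,3)&6\\
C_l,\ A_3&4,\ 5&(5,5)&1\\
\text{all }C_l&4&(1,1)&1\\
\text{all }C_l,\ A_1,\ A_2&4,\ 1,\ 6&(6,5)&2\\
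\hline
\end{array}
\]
In each row the entries of the last column differ from $0$, $\infty$ and those of the second column. This proves (b).

In (c), for $A_1,A_2,A_3$ we have $\alpha+\beta=2,0,5$. For a diagonal we have $\alpha\in\{2,4\}$ and $\beta\in\{1,5\}$. In no case is $\alpha+\beta=6$.
\end{proof}

Let $\pi\colon X\to S$ be the cover defined by these labels.

\begin{theorem}\label{tKur}
The Kuranishi space of $X$ is $\Spec\C[x]/(x^2)$, and $q(X)=0$.
\end{theorem}

\begin{proof}
By Propositions \ref{pBlowDown} and \ref{pDouble}, $\Def_{(S,\fD)}$ is represented by $\C[x]/(x^2)$. The first claim now follows from Theorem \ref{tVanishing} and Proposition \ref{pCriterion}.

For the second, by \eqref{fSplit} we need $H^1(L_\chi^{-1})=0$ for $\chi\ne0$. It suffices to find a fibre $F\subset B$ of $f_1$ or $f_2$ all of whose components have $n_D\geq1$. Indeed, $F$ is reduced, so we can then split off $\frac17F$ from $L_\chi\equiv\frac17\sum n_DD$ and apply Lemma \ref{lKV}. By the table, the labels in the fibres $y=-1$, $x=-1$ and $x=\infty$ have the sets of slopes
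\[
\{0,3,5\},\qquad\{\infty,3,5\},\qquad\{\infty,2,6\}.
\]
The kernel of $\chi$ corresponds to a single slope, and no slope lies in all three sets.
\end{proof}

\section{Ampleness of the canonical class and invariants}\label{sAmple}

\begin{proposition}\label{pAmple}
For every grid arrangement with admissible labels, $K_X$ is ample and
\begin{align*}
K_X^2&=2\,(6v+6s-14)(6h+6s-14)-\sum_p(6\mu_p-13)^2,\\
K_X^2-8\chi(\OO_X)&=\sum_p(16\mu_p-33)-32s,
\end{align*}
where $p$ runs over the singular points.
\end{proposition}

\begin{proof}
By \eqref{fK}, $K_X$ is ample if
\[
\Delta:=7K_S+6B\equiv6B+7\sum_pE_p-14F_1-14F_2
\]
is ample. By \eqref{fFibres} and $v,h\ge3$, $\Delta$ is numerically a combination of all the $D\in\fD$ with positive coefficients. Every curve meets $B$, since $B$ contains fibres of $f_1$ and $f_2$. So $\Delta$ is positive on every irreducible curve not contained in $B$. Each $D\in\fD$ is a smooth rational curve with $D^2\le0$ which contains at least three nodes of $B$. By adjunction,
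\[
\Delta\cdot D=-14-D^2+6\,D\cdot(B-D)>0 .
\]
It follows that $\Delta^2>0$ as well, and $\Delta$ is ample by the Nakai--Moishezon criterion.

The first formula holds because $K_X^2=\Delta^2$ and
\[
\Delta\equiv(6v+6s-14)F_1+(6h+6s-14)F_2-\sum_p(6\mu_p-13)E_p .
\]
For the second, let $m$ be the number of singular points, $d=|\fD|$, and $\nu$ the number of nodes of $B$. The fibres of $\pi$ have $49$ points off $B$, $7$ points over the smooth points of $B$, and one point over the nodes. This gives the Euler number $c_2(X)$, and adjunction gives $\Delta^2$:
\[
c_2(X)=49(4+m)-84d+36\nu,\qquad
K_X^2=49(8-m)-168d+72\nu-48\sum_{D\in\fD}D^2 .
\]
By Noether's formula, $K_X^2-8\chi(\OO_X)=\frac13(K_X^2-2c_2(X))=-49m-16\sum D^2$. It remains to insert $\sum D^2=2s-\sum_p(\mu_p+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tMain}]
By Theorem \ref{tKur} and Proposition \ref{pAmple}, every choice of $a,b,I$ as in Section \ref{sArr} gives a surface with ample canonical bundle, $q=0$ and Kuranishi space $\Spec\C[x]/(x^2)$. We only have to adjust $K^2$ and $\chi$.

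We have $v=a+4$, $h=b+4$ and $s=r+3$. Let $e$ be the number of even elements of $I$, which is also the number of grid points on $A_3$ that lie on a diagonal. The total number of grid points on diagonals is
\[
N=ra-\sum_{l\in I}\max\{0,\,-l,\,l-(b-a)\}.
\]
By Lemma \ref{lPoints}, the points $(0,0)$ and $(\infty,\infty)$ have $\mu_p=r+2$ and $r+4$. The other singular points are $m_4=e+3$ quadruple points and
\[
m_3=(N-e-3)+(11-e)+8=N+16-2e
\]
triple points. Proposition \ref{pAmple} becomes
\begin{align*}
K_X^2&=2(6a+6r+28)(6b+6r+28)-(6r-1)^2-(6r+11)^2-25m_3-121m_4,\\
8\chi(\OO_X)&=K_X^2-(15m_3+31m_4-66).
\end{align*}

First take $a=66$, $b=102$, and let $I$ consist of $\pm2,\pm4,\pm6,\pm8$, the odd numbers from $-63$ to $43$, and $49$. Then $r=63$, $e=8$ and
\[
N=63\cdot66-(20+32^2+4^2+13)=3085,\qquad m_3=3085,\qquad m_4=11 .
\]
Hence
\begin{align*}
K_X^2&=2\cdot802\cdot1018-377^2-389^2-25\cdot3085-121\cdot11=1{,}260{,}966,\\
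\chi(\OO_X)&=(1{,}260{,}966-46{,}550)/8=151{,}802 .
\end{align*}

Next take $a=67$, $b=121$, and let $I$ consist of $\pm2,\pm4,\pm6$, the odd numbers from $-25$ to $57$, and $-39$. Then $r=49$, $e=6$ and
\[
N=49\cdot67-(12+13^2+2^2+39)=3059,\qquad m_3=3063,\qquad m_4=9 .
\]
Hence
\begin{align*}
K_X^2&=2\cdot724\cdot1048-293^2-305^2-25\cdot3063-121\cdot9=1{,}260{,}966,\\
\chi(\OO_X)&=(1{,}260{,}966-46{,}158)/8=151{,}851 .
\end{align*}
Both choices satisfy the requirements of Section \ref{sArr}.
\end{proof}

\end{document}
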